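\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RH}{\mathrm{RH}}
\DeclareMathOperator{\tr}{tr}

\title{The Riemann--Hilbert Isomorphisms for ${\rm PIII(D_6)}$ and ${\rm PIII(D_7)}$:\\
Minimality of the Covering and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of van der Put and Top, the Okamoto--Painlev\'e space of ${\rm PIII(D_6)}$ or ${\rm PIII(D_7)}$
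becomes analytically a product, with the monodromy space as fiber, over the universal covering of the space of
times. We strengthen this to an equivalence, for all parameters. No smaller covering admits any analytic
trivialization. Every algebraic surface analytically isomorphic to the monodromy space is a monodromy space or an
Okamoto space of initial values. More generally, a nonaffine algebraic surface analytically isomorphic to an
affine one is Serre's example or one of Sakai's surfaces.
\end{abstract}

\section{Introduction}

This paper determines the exact extent of the Riemann--Hilbert isomorphisms for ${\rm PIII(D_6)}$ and
${\rm PIII(D_7)}$. Let $\M(\theta)\to T=\C^*$ be the moduli space of connections attached to one of these equations
with parameter $\theta$. Let $M_t(\theta)$ be its fiber over $t$, let $\R(\theta)$ be the nonsingular monodromy
space, and let $\tilde T=\C\to T$ be the universal covering. The main theorem of van der Put and Top \cite{vdPT}
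provides an analytic isomorphism
\[
\RH^+:\ \M(\theta)\times_T\tilde T\longrightarrow \R(\theta)\times\tilde T .
\]
Two questions remain. Is $\tilde T$ only needed for this particular map, or for every trivialization? Which other
algebraic surfaces, and families of surfaces, satisfy such a theorem? Taking the existence of $\RH^+$ as input, we
prove the following for every $\theta$, the resonant and reducible cases included.

\medskip
(A) {\it For a holomorphic map $\varphi:B\to T$, the family $\varphi^*\M(\theta)$ is analytically a product over
$B$ if and only if $\varphi$ lifts to $\tilde T$} (Theorem~\ref{T:cover}). The trivialization is not assumed to
respect the Painlev\'e equation or the symplectic form. The theorem of \cite{vdPT} is the case $B=\tilde T$.

(B) {\it An algebraic surface analytically isomorphic to $\R(\theta)$ is algebraically isomorphic to some
$\R(\theta')$ or some $M_t(\theta')$. One can take $\theta'=\theta$ if and only if the analytic isomorphism can be
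chosen such that the symplectic form remains algebraic} (Theorem~\ref{T:class}). A version for families is
Corollary~\ref{C:fam}.

(C) {\it The foliated spaces $\M(\theta)$ and $\M(\theta')$ are analytically isomorphic over $T$ if and only if
$\theta$ and $\theta'$ are related by a B\"acklund transformation} (Theorem~\ref{T:torelli}).

(D) {\it A nonsingular, nonaffine algebraic surface which is analytically isomorphic to any affine surface is the
universal vector extension of an elliptic curve or one of Sakai's open rational surfaces} (Theorem~\ref{T:gen}).

\medskip
Here is an outline of the method. A loop in $T$ acts on $\R(\theta)$ by an automorphism $\tau$, and (A) says that
no power $\tau^k$, $k\ne0$, can be joined to the identity by a path of analytic automorphisms. There is no
differentiable obstruction (Remark~\ref{R:smooth}). From such a path we construct a loop of K\"ahler potentials,
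and from the loop a Hamiltonian isotopy which moves a Lagrangian torus of Maslov class zero off itself. Gromov's
theory of pseudoholomorphic curves forbids this. For (B) we study the boundary of an arbitrary compactification.
The Hodge index theorem leaves two possibilities, a tree and a curve with one cycle. The first leads to Sakai's
surfaces. In the second the fundamental group at infinity yields a Diophantine equation whose solutions are the
cubic surfaces of \cite{vdPT}.

We mention only the closest earlier work. Riemann--Hilbert isomorphisms for irregular connections are studied in
\cite{Bo,GH,IS,vdPS}; these are statements of existence. Ueda \cite{Ue} and Suzuki \cite{Su} classified the
compactifications of $(\C^*)^2$, which is the analogue of (B) for connections of rank one on an elliptic curve.
The use of the fundamental group at infinity goes back to Mumford, Ramanujam \cite{Ra} and Neumann \cite{Ne}.
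Further credits are given in the comments below.

One question is not settled here. We do not know whether $\R(\theta)$ and $\R(\theta')$ can be isomorphic as bare
complex manifolds when $\theta$ and $\theta'$ are not related by a B\"acklund transformation. This is the only
reason why the symplectic form appears in (B).

\section{The monodromy space $\R(\theta)$}

\subsection{The Riemann--Hilbert isomorphism and the Okamoto--Painlev\'e space}\label{S:facts}

For ${\rm D_7}$ the parameter is $\theta\in\C$, and we put $\alpha=e^{\pi i\theta}$, $a_1=\theta$, $b=3$.
For ${\rm D_6}$ it is $\theta=(\theta_0,\theta_\infty)\in\C^2$, and we put $\alpha=e^{\pi i\theta_0}$,
$\beta=e^{\pi i\theta_\infty}$, $a_1=\frac{\theta_0+\theta_\infty}2$, $a_2=\frac{\theta_0-\theta_\infty}2$, $b=2$.
A second parameter $\theta'$ always belongs to the same equation as $\theta$. Let $W$ be the group generated by the
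integer translations, the sign changes and the permutations of the $a_j$. This is the action on the parameters of
the B\"acklund transformations of \cite{vdPT}.

The space $\R(\theta)$ is the minimal resolution of the affine cubic surface
\begin{equation}\label{cubic}
x\,x_1x_2+x_1^2+x_2^2+s_1x_1+s_2x_2+s_0=0,
\end{equation}
where $(s_1,s_2,s_0)=(\alpha,1,0)$ for ${\rm D_7}$ and $(s_1,s_2,s_0)=(1+\alpha\beta,\alpha+\beta,\alpha\beta)$
for ${\rm D_6}$. The coordinate $x$ is the trace of the topological monodromy. The cubic is singular only for
${\rm D_6}$ with $\alpha=\beta^{\pm1}$. Then it has one or two nodes, and the space $\R(\theta_0,\theta_\infty)$ of
\cite[Section~3.4]{vdPT} has one projective line over each node.

We use the following known results.
\begin{enumerate}
\item[(RH)] \cite[Theorems~2.2, 2.3, 3.3 and Section~3.4.4]{vdPT}. The map $\RH^+$ is an analytic isomorphism over
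$\tilde T$. It maps the leaves of the Painlev\'e foliation to the sets $\{r\}\times\tilde T$, and $\M(\theta)$ is
the Okamoto--Painlev\'e space. We write $\RH_{\tilde t}:M_t(\theta)\to\R(\theta)$ for the map on a fiber, where
$t=e^{\tilde t}$.
\item[(OS)] \cite{Ok,Sa}, see also \cite{STT}. The surfaces $M_t(\theta)$ are, up to isomorphism, exactly the
surfaces $S\setminus F$, where $S$ is a nonsingular projective rational surface and $|-K_S|$ consists of a single
divisor $F$, of Kodaira type ${\rm I}_b^*$ (that is, ${\rm D}_{b+4}^{(1)}$). Every $w\in W$ is induced by an
algebraic isomorphism $\M(\theta)\to\M(w\theta)$ which respects the foliations and covers a map $t\mapsto ct$.
\end{enumerate}
In particular $\R(\theta)$ has Euler characteristic $12-(6+b)=6-b$ and has one end. This end is the product of an
interval with the boundary $\Sigma_0$ of a neighbourhood of an ${\rm I}_b^*$ curve. The manifold $\Sigma_0$ is a
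torus bundle over the circle with monodromy $-\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The group
$H_1(\Sigma_0,\Z)$ has rank one and its torsion has order four.

\subsection{The periods of $\R(\theta)$}\label{S:blow}

Consider $\PP^2$ with affine coordinates $x_1,x_2$ and the triangle formed by the two axes and the line at infinity.
Solving \eqref{cubic} for $x$ shows that $\R(\theta)=S\setminus D$, with $S$ and $D$ as follows (compare
\cite{BHOS} for descriptions of this kind).

1.~For ${\rm D_6}$ one blows up $(-1,0)$, $(-\alpha\beta,0)$, $(0,-\alpha)$, $(0,-\beta)$, with exceptional classes
$E_1,E_1',E_2,E_2'$. Coinciding points are blown up successively on the strict transform of the axis. The curve $D$
is the strict transform of the triangle.

2.~For ${\rm D_7}$ one first blows up the origin and adds the exceptional curve $E_0$ to the triangle. Then one
blows up $(-\alpha,0)$, $(0,-1)$ and the point $x_2/x_1=-\alpha$ of $E_0$, with exceptional classes $E_1,E_2,E_3$.
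The curve $D$ is the strict transform of the quadrangle.

The form $\omega=\frac{dx_1\wedge dx_2}{x_1x_2}$ has divisor $-D$, so it is a symplectic form on $\R(\theta)$.
The space $\R(\theta)$ is simply connected, because small loops around the two axes bound discs transversal to the
exceptional curves.

\begin{Lemma}\label{L:periods}
If $\theta'\in W\theta$, then $\R(\theta')$ and $\R(\theta)$ are algebraically isomorphic. Conversely, if there is
an analytic isomorphism $G:\R(\theta')\to\R(\theta)$ with $G^*\omega\in\C^*\omega$, then $\theta'\in W\theta$.
\end{Lemma}

\begin{proof}
Up to scaling of $x_1$ and $x_2$, the centres are determined by $\alpha\beta$ and $\alpha/\beta$ for ${\rm D_6}$,
and by $\alpha^2$ for ${\rm D_7}$. These are the numbers $e^{2\pi ia_j}$. Interchanging two points on an axis, or
interchanging the axes, inverts or permutes them. This proves the first statement.

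There is an exact sequence $0\to\Z\delta\to H_2(\R(\theta),\Z)\to D^\perp\to0$. Here $\delta$ is the class of a
torus $|x_1|=r_1$, $|x_2|=r_2$, and $D^\perp\subset H_2(S,\Z)$ is the orthogonal complement of the components
of $D$. For ${\rm D_6}$ the lattice $D^\perp$ has the orthogonal basis $E_1-E_1'$, $E_2-E_2'$ of classes of square
$-2$. For ${\rm D_7}$ it is generated by the class $(H-E_1-E_2)-(H-E_0-E_3)$ of square $-4$, where $H$ is the class
of a line. So the intersection form of $\R(\theta)$ is negative semidefinite, with radical $\Z\delta$.

Each of these classes is the difference of two curves which meet $D$ once, on the same component $\C^*$ of the
smooth part of $D$. The ratio of the two intersection points is $e^{\pm2\pi ia_j}$. (For ${\rm D_7}$ the curves are
lines of slopes $-1/\alpha$ and $-\alpha$.) Remove small discs around the two points and insert a tube over a path
joining them. This gives a lift $\gamma_j\in H_2(\R(\theta),\Z)$, and by the residue formula
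$\int_{\gamma_j}\omega\big/\int_\delta\omega\in\pm a_j+\Z$; compare \cite{GHK}. The same holds if the two points
coincide.

The map $G$ induces an isometry of the second homology groups. An isometry sends $\delta$ to $\pm\delta$ and
permutes the $\gamma_j$ up to signs and multiples of $\delta$. Comparing periods gives $\theta'\in W\theta$.
\end{proof}

\subsection{The automorphism $\tau$}

Define $\tau:\R(\theta)\to\R(\theta)$ by $\RH_{\tilde t+2\pi i}=\tau\circ\RH_{\tilde t}$. For $r\in\R(\theta)$ and
a root $\lambda$ of $\lambda+\lambda^{-1}=x(r)$ put
\[
Y(r,\lambda)=(\lambda-\lambda^{-1})(x_1+\lambda x_2)+\lambda s_1-s_2 .
\]
For $x\neq\pm2$ equation \eqref{cubic} is equivalent to
\begin{equation}\label{YY}
Y(r,\lambda)\,Y(r,\lambda^{-1})=\Delta(x):=s_1^2+s_2^2-xs_1s_2+(x^2-4)s_0 ,
\end{equation}
and the polynomial $\Delta$ is not zero. Fix a large $R>1$. Let $\mathcal U\subset\R(\theta)$ be the open set where
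one of the roots satisfies $|\lambda|>R$. On $\mathcal U$ we use this root and put $y=Y(r,\lambda)$. By \eqref{YY},
\begin{equation}\label{coord}
(\lambda,y):\ \mathcal U\xrightarrow{\ \sim\ }\{|\lambda|>R\}\times\C^*,
\qquad \omega=\pm\frac{d\lambda}{\lambda}\wedge\frac{dy}{y}.
\end{equation}
The second formula holds since $\omega$ is the Poincar\'e residue attached to \eqref{cubic} and
$dx=(\lambda-\lambda^{-1})\,d\lambda/\lambda$.

\begin{Lemma}\label{L:tau}
On $\mathcal U$ one has $\tau(\lambda,y)=(\lambda,\lambda^ny)$, with $n=\pm2$ for ${\rm D_7}$ and $n=\pm4$ for
${\rm D_6}$. In particular $\tau^*\omega=\omega$, and a $\tau$-invariant holomorphic function on $\mathcal U$
depends only on $\lambda$.
\end{Lemma}

\begin{proof}
We use the description of the monodromy data in \cite[Sections~2.1 and 3.2]{vdPT}. The link
$L=\left(\begin{smallmatrix}\ell_1&\ell_2\\ \ell_3&\ell_4\end{smallmatrix}\right)$ is defined by a path from $0$ to
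$\infty$. It starts in the direction $\arg t-\frac\pi2$. It ends in the direction $\frac\pi2$ for ${\rm D_7}$ and
$\frac\pi2-\arg t$ for ${\rm D_6}$. Adding $2\pi i$ to $\tilde t$ changes the local data only by the permitted base
changes, and it adds $\nu$ turns to the path. Here $|\nu|=1$ for ${\rm D_7}$ and $|\nu|=2$ for ${\rm D_6}$.

Fix a large $x$ and put $\Pi_0={\rm diag}(1,0)$. For ${\rm D_7}$ let $\Pi=L\Pi_0L^{-1}$, and let
$P=\left(\begin{smallmatrix}x&-i\\-i&0\end{smallmatrix}\right)$ be the topological monodromy at $\infty$. The
relation between the monodromy data is $\tr(P\Pi)=\alpha$, and $x_1=-i\ell_1\ell_2$, $x_2=-\ell_1\ell_4$.
For ${\rm D_6}$ let $\Pi=L^{-1}\Pi_0L$, and let $P$ be the topological monodromy at $0$. Since
$x\ne\alpha+\alpha^{-1}$, we may normalize the second Stokes multiplier at $0$ to be $1$, and then $P$ is
determined by $x$. The relation is $\tr(P\Pi)=\beta$, and $x_1=\ell_1\ell_4-1$,
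$x_2=\alpha\ell_1\ell_3-\alpha\ell_1\ell_4$.

In both cases $x_1,x_2$ are affine coordinates on the plane of matrices $\Pi$ with $\tr\Pi=1$ and with the given
value of $\tr(P\Pi)$, and \eqref{cubic} is the conic $\det\Pi=0$. The map $\tau$ conjugates $\Pi$ by $P^{\pm\nu}$.
In an eigenbasis of $P$ the diagonal entries of $\Pi$ are constant on the plane. The two other entries have constant
product on the conic, so they are proportional to the two factors in \eqref{YY}. Conjugation multiplies them by
$\lambda^{\pm2\nu}$. The last statement of the lemma follows by Laurent expansion in $y$.
\end{proof}

\begin{Theorem}\label{T:torelli}
There is an analytic isomorphism $\M(\theta)\to\M(\theta')$ over $T$ which respects the Painlev\'e foliations if and
only if $\theta'\in W\theta$.
\end{Theorem}

\begin{proof}
Suppose $\theta'\in W\theta$. The isomorphism in (OS) covers $t\mapsto ct$. By (RH) the lift of $t\frac d{dt}$ along
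the leaves is a complete vector field, and composing with its flow gives an isomorphism over $T$.

Conversely, an isomorphism over $T$ induces an analytic isomorphism $G:\R(\theta)\to\R(\theta')$ with
$G\tau=\tau'G$. By Lemma~\ref{L:tau} the function $x'\circ G$ depends only on $x$ on $\mathcal U$. The map
$x:\R(\theta)\to\C$ has a section, given by a line $x_1=0$, $x_2={\rm const}$ on the cubic. So $x'\circ G=g(x)$
with $g$ entire. The same holds for $G^{-1}$, hence $g$ is affine. For large $\lambda$ it follows that
$G(\lambda,y)=(\lambda'(\lambda),c(\lambda)y^{\pm1})$. Now $G\tau=\tau'G$ gives $(\lambda')^{n}=\lambda^{\pm n}$.
By \eqref{coord} we get $G^*\omega=\pm\omega$, and Lemma~\ref{L:periods} applies.
\end{proof}

\subsection{The symplectic form}

On the standard chart of $\M(\theta)$ in \cite[Sections~2.3 and 3.3.3]{vdPT} we use the coordinates $q\ne0$ and
$p=a_{-1}/q$. The connection is
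\[
z\frac d{dz}+\begin{pmatrix}pq/z&A_{12}\\ A_{21}&-pq/z\end{pmatrix},
\]
with entries polynomial in $z^{\pm1},q^{\pm1},p,t$. For ${\rm D_7}$ one has $A_{21}=1-q/z$ and
$A_{12}|_{t=0}=z+p^2+p^2q/z$. For ${\rm D_6}$ one has $A_{21}=z-q$ and $A_{12}|_{t=0}=(p^2-p)/z+p^2q/z^2$.
The isomonodromy equations of \cite{vdPT} become
\begin{align*}
{\rm D_7}:\quad& t\,q'/q=2p+1, & t\,p'&=q-\frac{\theta t}{2q}-\frac{t^2}{2q^2},\\
{\rm D_6}:\quad& t\,q'/q=4p-1, & t\,p'&=t^2q^2+\theta_\infty tq+\frac{(1-\theta_0)t}{q}-\frac{t^2}{q^2}.
\end{align*}
Their flow preserves $\omega_M=dp\wedge dq/q$. This is Okamoto's form; it is regular and has no zeros on
$M_t(\theta)$.

The next statement is of a well known kind, see \cite{Bo} for the unramified case. We include a proof which covers
both equations and all parameters.

\begin{Proposition}\label{P:symp}
The form $\RH_{\tilde t}^*\,\omega$ is a constant multiple of $\omega_M$.
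\end{Proposition}

\begin{proof}
Write $\omega_M=\RH_{\tilde t}^*(J\omega)$ with $J$ holomorphic on $\R(\theta)$. Since the flow preserves
$\omega_M$, the function $J$ does not depend on $\tilde t$. So it is $\tau$-invariant, and $J=J(\lambda)$ on
$\mathcal U$.

The trace $x(p,q,t)$ of the monodromy along $|z|=1$ is holomorphic on $\C\times\C^*\times\C$. We compute it at
$t=0$. For ${\rm D_6}$ the base change $\left(\begin{smallmatrix}1&-p/z\\0&1\end{smallmatrix}\right)$ gives the
matrix $\left(\begin{smallmatrix}p&0\\z-q&-p\end{smallmatrix}\right)$, so $x=2\cos2\pi\sigma$ with $\sigma=p$.
For ${\rm D_7}$ the base change $\left(\begin{smallmatrix}1&-p\\0&1\end{smallmatrix}\right)$, followed by
${\rm diag}(z,1)$, gives $\left(\begin{smallmatrix}p+1&1\\z-q&-p\end{smallmatrix}\right)$, so $x=-2\cos2\pi\sigma$
with $\sigma^2=(p+\frac12)^2-q$.

Fix $\sigma_0$ with large imaginary part, and let $x_0$ be the corresponding trace. Near $\sigma=\sigma_0$, $q=0$,
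the functions $\sigma,q$ are coordinates on the $(p,q)$-plane, and $\partial p/\partial\sigma=1$ for $q=0$. Along a
small circle $\{\sigma=\sigma_0,\ |q|=\epsilon\}$ the function $x(p,q,0)$ is a submersion. For $(x,t)$ near
$(x_0,0)$ this circle therefore deforms continuously to a loop in the level curve with trace $x$ at time $t$. Let
$I(x,t)$ be the integral of $\omega_M/dx$ over this loop. It is continuous, and
\[
I(x,0)=\pm2\pi i\,\frac{d\sigma}{dx}=\frac{\pm1}{\lambda-\lambda^{-1}} .
\]
For small $t>0$, formula \eqref{coord} gives $I(x,t)=2\pi i\,mJ(\lambda)/(\lambda-\lambda^{-1})$. Here $m$ is a
winding number, so it does not depend on $(x,t)$. Letting $t\to0$ we find $2\pi i\,mJ=\pm1$ on an open set. Thus
$J$ is constant.
\end{proof}

\section{The coverings of $T$ which trivialize $\M(\theta)$}

In this section $\R=\R(\theta)$. Let $E\subset\R$ be the union of the exceptional curves of the resolution; it may
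be empty. These are the only compact curves in $\R$, so every analytic automorphism preserves $E$. We normalize
$d^c$ by $d^c\log|z|=d\arg z$.

\subsection{Loops of K\"ahler potentials}

For $\varepsilon>0$ let $\mathcal P_\varepsilon$ be the set of smooth real functions $\rho$ on $\R\setminus E$ such that
\begin{enumerate}\itemsep=0pt
\item[(a)] $\rho-\varepsilon\log|w|^2$ extends smoothly across $E$, for every local equation $w$ of $E$;
\item[(b)] $\rho$ tends to $+\infty$ at the end of $\R$;
\item[(c)] the smooth extension $\kappa(\rho)$ of $dd^c\rho$ to $\R$ is a K\"ahler form.
\end{enumerate}
We put $\rho=-\infty$ on $E$. The set $\mathcal P_\varepsilon$ is convex and is invariant under all analytic
automorphisms of $\R$. A family $\rho_s$ in $\mathcal P_\varepsilon$ is called smooth if $\rho_s-\rho_0$ is smooth
on $[0,1]\times\R$.

\begin{Lemma}\label{L:loop}
Let $\rho_s\in\mathcal P_\varepsilon$, $0\le s\le1$, be a smooth family with $\rho_0=\rho_1$, and let
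$\Lambda_s\subset\R\setminus E$ be a smooth family of embedded $2$-tori. Suppose that $d^c\rho_s|_{\Lambda_s}$ is
closed and that its cohomology class does not depend on $s$. Suppose also that $\omega|_{\Lambda_0}$ is real and
nowhere zero. Then $\Lambda_0\cap\Lambda_1\ne\varnothing$.
\end{Lemma}

\begin{proof}
1.~{\it We may assume that $\rho_s=\rho_0$ outside a compact set.} Choose $K$ such that $\{\rho_0<K\}$ contains all
$\Lambda_s$. Choose a smooth convex function $g$ on $[K,\infty)$, with $g'>0$, such that for all $s$ one has
$g(\rho_0)<\rho_s-1$ on $\{\rho_0=K\}$ and $g(\rho_0)>\rho_s+1$ on $\{\rho_0\ge K+1\}$. On $\{\rho_0\ge K\}$ replace
$\rho_s$ by the regularized maximum of $\rho_s$ and $g(\rho_0)$. The new family satisfies all the hypotheses.

2.~{\it The tori $\Lambda_0$ and $\Lambda_1$ are Hamiltonian isotopic for $\kappa=\kappa(\rho_0)$.} For each $s$
apply Moser's method to the K\"ahler forms $\kappa+a\,dd^c(\rho_s-\rho_0)$, $0\le a\le1$. It gives compactly
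supported diffeomorphisms $\Phi_s$, smooth in $s$, with $\Phi_s^*\kappa(\rho_s)=\kappa$ and
$\Phi_0=\Phi_1={\rm id}$. So $\Phi_s^{-1}(\Lambda_s)$ is an isotopy of $\kappa$-Lagrangian tori from $\Lambda_0$ to
$\Lambda_1$.

Since $\R$ is simply connected, every loop in $\Lambda_0$ bounds a disc $A_0$. Extend it to a continuous family of
discs $A_s$ with boundary on $\Lambda_s$. By Stokes' theorem and (a),
\[
\int_{\Phi_s^{-1}(A_s)}\kappa=\int_{A_s}\kappa(\rho_s)=\int_{\partial A_s}d^c\rho_s-4\pi\varepsilon\,(A_s\cdot E),
\]
and this does not depend on $s$. Hence the Lagrangian isotopy is exact, and it extends to a compactly supported
Hamiltonian isotopy.

3.~{\it The torus $\Lambda_0$ cannot be displaced.} Let $\Omega$ be a large regular sublevel set of $\rho_0$ whose
interior contains $\Lambda_0$ and the support of the Hamiltonian isotopy. Its boundary is strictly pseudoconvex,
hence convex of contact type. Attach a cylindrical end to $\Omega$. We consider compatible almost complex structures
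which equal a fixed cylindrical one on the end and near $\partial\Omega$. They are geometrically bounded. Chekanov's
theorem \cite{Ch}, which refines \cite{Gr}, then gives the following. If a closed Lagrangian submanifold is moved off
itself by a compactly supported Hamiltonian isotopy, then for every such almost complex structure there is a
nonconstant pseudoholomorphic sphere, or a nonconstant pseudoholomorphic disc with boundary on the submanifold.

By the maximum principle these curves stay in the region where the almost complex structure may vary. If there is a
nonconstant sphere or disc, then there is a somewhere injective one; for discs this is \cite{La}. For a generic
almost complex structure the somewhere injective curves form manifolds of the expected dimension \cite{MS,La}.
The form $\omega$ trivializes the canonical bundle, so $c_1=0$. It has constant phase on $\Lambda_0$, so the Maslov
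class of $\Lambda_0$ is zero. In real dimension four the expected dimension of the space of unparametrized curves is
therefore $-2$ for spheres and $-1$ for discs. So for a generic structure there are no such curves, and
$\Lambda_0\cap\Lambda_1\neq\varnothing$.
\end{proof}

\subsection{The powers of $\tau$}

\begin{Proposition}\label{P:iso}
For $k\ne0$ there is no smooth path of analytic automorphisms of $\R$ from $\tau^k$ to the identity.
\end{Proposition}

\begin{proof}
On $\mathcal U$ put $u=\log|\lambda|$ and $v=\log|y|$. Let $\Lambda(u,v)$ be the torus on which these functions have
the given values. By \eqref{coord} the restriction of $\omega$ to it is real and nowhere zero. With $N=nk\neq0$,
Lemma~\ref{L:tau} gives $\tau^k\Lambda(u,v)=\Lambda(u,v+Nu)$.

1.~{\it Construction of a potential.} Choose $c>\log R$ such that $|Y|<e^c$ wherever $x=\pm2$, and such that
$|\lambda|<e^c$ and $|Y|<e^c$ on $E$ for both roots $\lambda$. This is possible because $Y=\pm s_1-s_2$ for $x=\pm2$
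and $E$ is compact. Let $\chi$ be a smooth convex function with $\chi(w)=0$ for $w\le c$ and $\chi'(w)=w$ for
$w\ge c+1$. For $C>0$ define
\[
\rho^\circ(r)=\sum_{\lambda+\lambda^{-1}=x(r)}\Big(C\chi(\log|\lambda|)+\chi(\log|Y(r,\lambda)|)\Big).
\]
This function vanishes near $E$ and near $\{x=\pm2\}$. Hence it is smooth, nonnegative and plurisubharmonic on $\R$.

Put $U=c+3$. For a number $V$ consider the compact set
\[
Z=\big\{\,|u-U|\le1,\quad |v-V|\le|N|(U+1)+1\,\big\}\subset\mathcal U .
\]
By \eqref{YY} we can fix $V>0$ so large that $v>c+1$ and $|Y(r,\lambda^{-1})|<e^c$ on a compact neighbourhood $Z'$
of $Z$ on which also $u>c+1$. On $Z'$ we then have
\[
\rho^\circ=\tfrac12(Cu^2+v^2)+{\rm const},
\]
which is strictly plurisubharmonic. For $0\le s\le1$ put
\begin{equation}\label{us}
u_s=\frac{CU-sNV}{C+s(1-s)N^2},\qquad v_s=V-sNu_s ,
\end{equation}
and fix $C$ so large that $|u_s-U|<1$ for all $s$. Then $\Lambda_s:=\Lambda(u_s,v_s)$ and $\tau^k\Lambda_s$ lie in
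the interior of $Z$.

Let $\xi=(x_1,x_2,x)$ and $\rho^*=\|\xi\|^2+\sum\log\|\xi-\xi_0\|^2$, where $\xi_0$ runs over the nodes of the
cubic. The resolution is the blow-up of the nodes, so $\rho^*\in\mathcal P_1$. Let $\psi$ be a smooth function with
$\psi=0$ on $Z$ and $\psi=1$ outside $Z'$. For small $\varepsilon$ the function
$\rho=\rho^\circ+\varepsilon\psi\rho^*$ belongs to $\mathcal P_\varepsilon$, and it equals $\rho^\circ$ on $Z$.

2.~{\it A path from $\rho$ to $\rho\circ\tau^k$.} For $0\le s\le1$ put $\rho_s=(1-s)\rho+s\,\rho\circ\tau^k$. Near
$\Lambda_s$ this function is, up to a constant,
\[
\tfrac12\big(Cu^2+(1-s)v^2+s(v+Nu)^2\big).
\]
Therefore $d^c\rho_s=\big(Cu+sN(v+Nu)\big)\,d\arg\lambda+(v+sNu)\,d\arg y$ near $\Lambda_s$. By \eqref{us},
\[
d^c\rho_s|_{\Lambda_s}=CU\,d\arg\lambda+V\,d\arg y\qquad\text{for all }s\in[0,1].
\]

3.~{\it Closing the path.} Suppose that $g_s$, $1\le s\le2$, is a smooth path of analytic automorphisms with
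$g_1=\tau^k$ and $g_2={\rm id}$. For these $s$ put $\rho_s=\rho\circ g_s$ and $\Lambda_s=g_s^{-1}(\tau^k\Lambda_1)$.
For $s=1$ this agrees with part 2. Since $g_s$ is holomorphic, $d^c\rho_s=g_s^*d^c\rho$. So
$d^c\rho_s|_{\Lambda_s}$ is still closed with constant class. Further $\rho_2=\rho=\rho_0$. After a smooth
reparametrization of $[0,2]$, Lemma~\ref{L:loop} shows that $\Lambda_0$ meets $\Lambda_2$. But
\[
\Lambda_0=\Lambda(U,V),\qquad \Lambda_2=\tau^k\Lambda_1=\Lambda(U-NV/C,\,V),
\]
and these tori are disjoint.
\end{proof}

\begin{Theorem}\label{T:cover}
Let $B$ be a connected complex manifold and let $\varphi:B\to T$ be holomorphic. The family $\M(\theta)\times_TB$ is
analytically isomorphic over $B$ to a product if and only if $\varphi$ lifts to $\tilde T$. In particular
$\tilde T$ is the only connected covering of $T$ over which $\M(\theta)$ is analytically trivial.
\end{Theorem}

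\begin{proof}
If $\varphi$ lifts, one pulls back $\RH^+$. Conversely, a trivialization gives analytic isomorphisms
$\Psi_z:\R\to M_{\varphi(z)}(\theta)$ which depend holomorphically on $z\in B$. Let $z(s)$ be a smooth loop in $B$
and let $\tilde t(s)$ be a lift of $\varphi(z(s))$, with $\tilde t(1)=\tilde t(0)+2\pi ik$. Then
$G_s=\RH_{\tilde t(s)}\circ\Psi_{z(s)}$ is a smooth path of analytic automorphisms of $\R$ with $G_1=\tau^kG_0$.
Proposition~\ref{P:iso}, applied to $G_sG_0^{-1}$, gives $k=0$. Thus $\varphi$ is trivial on $\pi_1(B)$.
\end{proof}

{\bf Comment.} The passage from plurisubharmonic functions to symplectic invariants of a complex manifold is due to
Eliashberg and Gromov \cite{EG}. The dimension count for discs on Lagrangian surfaces goes back to Polterovich
\cite{Po}. Nontrivial symplectic mapping classes of closely related surfaces were found by Hacking and Keating
\cite{HK}, by means of mirror symmetry.

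\begin{Remark}\label{R:smooth}
Theorem~\ref{T:cover} fails in the $C^\infty$ category. Sakai's surfaces of type ${\rm I}_b^*$ form a family, with
relative normal crossing boundary, over the space of triples $(t,\theta,\hbar)$ with $t\ne0$. Here $\hbar\in\C$ is
the normalized period of $\delta$, and $\M(\theta)$ occurs at $\hbar=1$. Scaling gives an action of $\C^*$ with
weight one on $\theta$ and $\hbar$, and with weight one (for ${\rm D_6}$) or three (for ${\rm D_7}$) on $t$. At
$\theta=\hbar=0$ this action trivializes the pull-back of the family under $t\mapsto t^3$. By Ehresmann's theorem
the same pull-back of $\M(\theta)$ is differentiably trivial. This remark is not used elsewhere.
\end{Remark}

\section{The algebraic structures on $\R(\theta)$}

\subsection{The boundary of a compactification}\label{S:bd}

In Sections~\ref{S:bd}--\ref{S:cyc}, $X$ is a nonsingular algebraic surface with $c_1(X)=0$ in $H^2(X,\Z)$ which
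admits an orientation preserving homeomorphism to $\R(\theta)$. Write $X=S\setminus D$, with $S$ nonsingular and
projective and $D=\sum D_i$ a simple normal crossing divisor. Put $K=K_S$. Let $\Sigma$ be the boundary of a tubular
neighbourhood of $D$.

Since $X$ has one end, $D$ is connected. The manifold $\Sigma$ is homotopy equivalent to $\Sigma_0$, since both are
cross sections of that end. As $X$ is simply connected, so is $S$. The exact sequence
\[
H_2(X)\to H_2(S)\to H^2(D)\to H_1(X)=0
\]
shows that the classes of the $D_i$ are independent. Let $\mathcal D\subset H^2(S,\Z)$ be their span. Its
orthogonal complement is the image of $H_2(X)$, so it is negative semidefinite by the proof of
Lemma~\ref{L:periods}. A holomorphic $2$-form $\eta\ne0$ would give a real class $\eta+\bar\eta$ of positive square
orthogonal to $\mathcal D$. Hence $p_g(S)=0$, $\chi(\mathcal O_S)=1$ and ${\rm Pic}(S)=H^2(S,\Z)$. Finally
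$c_1(X)=0$ means that $K\in\mathcal D$.

The number $b_1(\Sigma)=1$ is the sum of $b_1(D)$ and the corank of the matrix $(D_i\cdot D_j)$. So there are two
cases.

\subsection{The case of a tree}\label{S:tree}

Suppose that $b_1(D)=0$ and that $\mathcal D$ is degenerate. By the Hodge index theorem $\mathcal D$ is negative
semidefinite. Since $D$ is connected, the radical is generated by a primitive divisor $F=\sum m_iD_i$ with all
$m_i>0$. From $K\in\mathcal D$ we get $K\cdot F=0$.

Contract $(-1)$-curves in $D$ until none is left, without insisting on normal crossings. Then $K\cdot D_i\ge0$ for
all $i$, and so $K\cdot D_i=0$. Thus $F$ is one of Kodaira's configurations, and $K=mF$ for an integer $m$.
Riemann--Roch gives $h^0(K+F)\ge1$, so $m\ge-1$, while $p_g=0$ gives $m<0$. Therefore $K=-F$, and $S$ is rational by
Castelnuovo's criterion.

As $K^2=0$, the surface $S$ has Euler characteristic $12$, and $D$ has Euler characteristic $6+b$. Since $b_1(D)=0$,
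the type of $F$ is ${\rm I}_2^*$ or ${\rm IV}^*$ for $b=2$, and ${\rm I}_3^*$ or ${\rm III}^*$ for $b=3$. For
${\rm IV}^*$ and ${\rm III}^*$ the torsion of $H_1(\Sigma,\Z)$ has order three and two. So the type is
${\rm I}_b^*$.

{\it If $\dim|F|=0$, then $X\cong M_t(\theta')$ for some $t$ and $\theta'$, by {\rm (OS)}. Otherwise $|F|$ is an
elliptic fibration and $X$ is the complement of a fiber of type ${\rm I}_b^*$.}

\subsection{The case of a cycle}\label{S:cyc}

Suppose that $b_1(D)=1$ and that $\mathcal D$ is nondegenerate. Then all $D_i$ are rational and $D$ contains exactly
one cycle $C$. The lattice $\mathcal D$ contains a class of positive square, because its orthogonal complement does
not.

\begin{Lemma}\label{L:cycle}
After contracting curves in $D$ one has $D=C$ and $K=-D$.
\end{Lemma}

\begin{proof}
Call the number of double points of $D$ on a component its valence. Successively contract the $(-1)$-curves of
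valence at most two which do not belong to $C$. The divisor $D$ keeps simple normal crossings.

Riemann--Roch gives $h^0(K+C)\ge1$. A component $G\not\subset C$ has $G\cdot C\le1$. If $G^2\ge0$, then $G$ is nef
and $(K+C)\cdot G=-2-G^2+G\cdot C<0$, which is impossible. Hence every component outside $C$ of valence at most two
has self-intersection at most $-2$.

A {\it twig} is a maximal chain of components of valence at most two which ends in a component of valence one. Cut
$\Sigma$ along the tori belonging to the double points of $D$ which do not lie on a twig. One obtains a piece
$\Sigma_G$ for each component $G$ outside the twigs. It is a Seifert manifold over a sphere with $n_1\ge1$ holes and
$n_2$ cone points, where $n_1+n_2$ is the valence of $G$. The order of a cone point is the absolute value of the
determinant of the corresponding twig, so it is at least two.

If $n_1+n_2=2$, then $n_1=2$ and $\Sigma_G$ is the product of a torus and an interval. If $n_1+n_2\ge3$, then the
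orbifold fundamental group of the base is a free product of $n_1+n_2-1\ge2$ nontrivial cyclic groups. It is
nonabelian, and the boundary loops have infinite order in it. In both cases the fundamental groups of the boundary
tori inject into $\pi_1(\Sigma_G)$. By the normal form theorem for amalgams and HNN extensions, $\pi_1(\Sigma_G)$
injects into $\pi_1(\Sigma)$.

The image lies in the kernel of the surjection from $\pi_1(\Sigma)$ to the fundamental group $\Z$ of the dual graph.
Since $b_1(\Sigma)=1$, this kernel is the fundamental group $\Z^2$ of the fiber of the torus bundle $\Sigma_0$. So
every $\pi_1(\Sigma_G)$ is abelian. Hence all components of $C$ have valence two, and $D=C$.

Now $K+D$ belongs to $\mathcal D$ and is orthogonal to all $D_i$. Thus $K+D=0$.
\end{proof}

In particular $S$ is rational. Number the components $D_1,\dots,D_l$ cyclically and put $d_j=D_j^2$. The manifold
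$\Sigma$ is a torus bundle. Its monodromy is that of the periodic recurrence
\begin{equation}\label{rec}
w_{j-1}+d_jw_j+w_{j+1}=0,
\end{equation}
which is satisfied by the meridians of the $D_j$. By comparison with $\Sigma_0$ its trace is $-2$.

\begin{Lemma}\label{L:betti}
The surface $X$ is isomorphic to $\R(\theta')$ for some $\theta'$.
\end{Lemma}

\begin{proof}
1.~{\it We may assume that $l\ge4$ and $d_1=0$.} Contract $(-1)$-components as long as $l\ge3$. If this stops with
$l\ge3$, then some $d_j\ge0$, since otherwise $\mathcal D$ would be negative semidefinite. If it stops with $l=2$,
then the trace is $d_1d_2-2$, so $d_1d_2=0$. By Noether's formula $X$ then has Euler characteristic $6-d_1-d_2$,
so $\{d_1,d_2\}=\{0,b\}$. In the first case blow up double points on $D_j$ until $d_j=0$, and blow up the opposite
double point if still $l=3$. In the second case blow up $b$ times a double point on the component of square $b$.

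2.~{\it A toric model.} The pencil $|D_1|$ is a ruling with sections $D_2$ and $D_l$, and the chain
$D_3,\dots,D_{l-1}$ lies in one fiber. A reducible fiber of a ruling can be contracted onto any of its components of
multiplicity one. In the fiber of the chain we keep $D_3$, and in every other fiber we keep the component which
meets $D_l$. Since $K=-D$, each contracted curve is a component of the chain or meets the cycle once. The result is
a Hirzebruch surface with two disjoint sections and two fibers, which is a toric surface with its boundary.

Blowing up double points of the cycle commutes with blowing up smooth points of it. So $(S,D)$ arises from a toric
surface by blowing up $Q$ smooth points of the boundary, which lie on $D_2,\dots,D_{l-1}$. Each of these blow-ups
raises the Euler characteristic of the complement by one, hence $Q=6-b$. Let $e_j\in\Z^2$ be the primitive vector of
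the ray of $D_j$, with $\det(e_j,e_{j+1})=1$. Let $v_1,\dots,v_Q$ be the vectors $e_j$ which carry the centres, listed
in order and with multiplicity. As $e_l=-e_2$, the integers $a_{ij}=\det(v_i,v_j)$, $i<j$, are nonnegative, and
$a_{ij}=0$ only if $v_i=v_j$.

3.~{\it The trace.} For the toric surface the solutions of \eqref{rec} are $w_j=f(e_j)$, with $f$ a linear form.
Lowering $d_j$ by one has the effect that, after the index $j$, the form $f$ is replaced by
$f+f(e_j)\det(e_j,\cdot)$. The monodromy is the product of these transvections for $v_1,\dots,v_Q$. Expanding its
trace, which equals $-2$, gives
\begin{equation}\label{dioph}
\sum_{k\ge2}\ \sum_{i_1<\dots<i_k}a_{i_1i_2}a_{i_2i_3}\cdots a_{i_{k-1}i_k}\cdot a_{i_1i_k}=4 .
\end{equation}
All terms are nonnegative, and a pair $i<j$ contributes $a_{ij}^2$.

Three distinct vectors contribute at least $3+1$. If they occur, it follows that $Q=3$ and
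$a_{12}=a_{23}=a_{13}=1$. In a suitable basis the vectors are $(1,0),(1,1),(0,1)$, and $b=3$.
Otherwise there are two distinct vectors, with determinant $a$ and multiplicities $\mu_1,\mu_2$. Then \eqref{dioph}
reads $\mu_1\mu_2a^2=4$. Since $\mu_1+\mu_2\in\{3,4\}$, we get $\mu_1=\mu_2=2$ and $a=1$. In a suitable basis the
vectors are $(1,0),(1,0),(0,1),(0,1)$, and $b=2$.

These are the two configurations of Section~\ref{S:blow}. The positions of the centres modulo the torus are
described by the numbers $\alpha^2$, respectively $\alpha\beta$ and $\alpha/\beta$, and these take all values in
$\C^*$. So $X\cong\R(\theta')$ for a suitable $\theta'$.
\end{proof}

{\bf Comment.} Toric models of surfaces with an anticanonical cycle are taken from \cite{GHK}. Their relation to
the monodromy at infinity is studied in general by Mandel \cite{Ma}. In the present situation the boundary is not
known in advance to be a cycle, or to be anticanonical.

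\subsection{The classification}

\begin{Theorem}\label{T:class}
Let $X$ be a nonsingular algebraic surface and let $\theta$ be any parameter of ${\rm PIII(D_6)}$ or
${\rm PIII(D_7)}$.
\begin{enumerate}\itemsep=0pt
\item[{\rm 1.}] Suppose that $c_1(X)=0$ and that $X$ admits an orientation preserving homeomorphism to
$\R(\theta)$. Then $X$ is algebraically isomorphic to some $\R(\theta')$, to some $M_t(\theta')$, or to the
complement of a fiber of type ${\rm I}_b^*$ in a rational elliptic surface.
\item[{\rm 2.}] If $X$ is analytically isomorphic to $\R(\theta)$, then it is algebraically isomorphic to some
$\R(\theta')$ or to some $M_t(\theta')$.
\item[{\rm 3.}] There is an analytic isomorphism $G:X\to\R(\theta)$ such that $G^*\omega$ is an algebraic form if
and only if $X$ is algebraically isomorphic to $\R(\theta)$ or to $M_t(\theta)$ for some $t\in T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
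Part 1 is proved in Sections~\ref{S:bd}--\ref{S:cyc}. In part 2 one has $c_1(X)=0$ because of $\omega$. The third
possibility is excluded since $\R(\theta)$ contains only finitely many compact curves.

The `if' of part 3 follows from (RH) and Proposition~\ref{P:symp}. For the converse we may assume, by part 2, that
$X$ is $\R(\theta')$ or $M_t(\theta')$. An invertible regular function on a simply connected variety is constant. So
$G^*\omega$ is a constant multiple of $\omega$, respectively of $\omega_M$. In the second case we compose $G$ with
$\RH_{\tilde t}^{-1}$ and use Proposition~\ref{P:symp}. In both cases Lemma~\ref{L:periods} gives
$\theta'\in W\theta$. Now $\R(\theta')\cong\R(\theta)$ by the same lemma, and $M_t(\theta')\cong M_{t'}(\theta)$ for
some $t'$ by (OS).
\end{proof}

The three possibilities of part 1 are the Betti, de Rham and Dolbeault types of nonabelian Hodge theory. Part 3 and
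Theorem~\ref{T:cover} together characterize the families which admit an isomorphism like $\RH^+$.

\begin{Corollary}\label{C:fam}
Let $\mathcal X\to B$ be a smooth quasi-projective morphism onto a nonsingular irreducible variety. Suppose that
every fiber has an analytic isomorphism to $\R(\theta)$ under which $\omega$ is algebraic. Then there is a dominant
\'etale morphism $B'\to B$, with $B'$ irreducible, such that $\mathcal X\times_BB'$ is algebraically isomorphic over
$B'$ to $\R(\theta)\times B'$, or to $\varphi^*\M(\theta)$ for a morphism $\varphi:B'\to T$. In the second case the
family is analytically trivial over a connected covering of $B'$ if and only if $\log\varphi$ is single valued on
that covering.
\end{Corollary}

\begin{proof}
Consider the algebraic isomorphisms from a fiber of $\mathcal X$ to $\R(\theta)$ or to a fiber of $\M(\theta)$. Take
the closures of their graphs in fixed projective completions. The Hilbert scheme shows that these isomorphisms form
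countably many algebraic families. By Theorem~\ref{T:class} the images of the parameter varieties cover $B$. Since
$\C$ is uncountable, one of them dominates $B$. For $B'$ take a suitable open part of a multisection of it. The last
statement is Theorem~\ref{T:cover}.
\end{proof}

\section{Other surfaces which are analytically affine}

The surfaces $M_t(\theta)$ are not affine, but for general $\theta$ they are analytically isomorphic to affine
surfaces. Serre's example of this phenomenon is the universal vector extension of an elliptic curve, which is
analytically $(\C^*)^2$, see \cite[Chapter~VI]{Ha}. We show that all examples are of these kinds.

\begin{Theorem}\label{T:gen}
Let $X$ be a nonsingular irreducible algebraic surface which is not affine and is analytically isomorphic to an
affine surface. Then $X$ is the universal vector extension of an elliptic curve, or $X=S\setminus F$, where $S$ is a
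nonsingular projective rational surface and $|-K_S|$ consists of a single divisor $F$, which is one of Kodaira's
configurations.
\end{Theorem}

\begin{proof}
1.~Write $X=S\setminus D$ with $D$ a simple normal crossing divisor, and put $K=K_S$. Since $X$ is Stein, $D$ is
connected and $X$ contains no compact curve. Suppose that $(D_i\cdot D_j)$ has a positive eigenvalue. By the
Perron--Frobenius theorem there is a divisor $A=\sum n_iD_i$ with all $n_i>0$ and all $A\cdot D_i>0$. It is ample by
Nakai's criterion, so $X$ is affine. If the matrix is negative definite, then $D$ can be contracted and all
holomorphic functions on $X$ are constant. So the matrix is negative semidefinite and singular. Let $F$ be the
primitive positive generator of its kernel. Every curve $\Gamma$ with $\Gamma\cdot F=0$ lies in $D$.

2.~{\it One has $K\cdot F=0$.} Since $F\cdot D_i=0$ for all $i$, the class of $F$ comes from a class $\zeta$ in the
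second homology of the end of $X$, and $c_1(X)\cdot\zeta=-K\cdot F$. Let $S'\setminus D'$ be an affine surface
analytically isomorphic to $X$, with $D'$ a normal crossing divisor. The class $\zeta$ has a representative in a
punctured tubular neighbourhood of $D'$. Its image in $H_2(S')$ is therefore a combination of the components of
$D'$, and it is orthogonal to all of them. Now $D'$ supports a divisor of positive square. By the Hodge index theorem
the image of $\zeta$ is numerically trivial. Hence $c_1(X)\cdot\zeta=0$.

As in Section~\ref{S:tree} we contract the $(-1)$-curves in $D$. Then $K\cdot D_i=0$ for all $i$, and $F$ is one of
Kodaira's configurations. An effective divisor in $|mK+nF|$ has intersection zero with $F$, so it is supported
on $D$. It is orthogonal to all $D_i$, so it is a multiple of $F$.

3.~Suppose that $S$ has nonnegative Kodaira dimension. Then $K$ is numerically a nonnegative multiple of $F$, so it
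is nef and $K^2=0$. By a theorem of Mumford \cite[Theorem~7.11]{Ba}, a multiple of $F$ is then a fiber of an
elliptic fibration. The other fibers are compact curves in $X$, a contradiction.

4.~Suppose that $S$ is rational. Riemann--Roch gives $h^0(K+F)\ge1$, so $K+F\sim nF$ with $n\ge0$. As $p_g=0$ we get
$n=0$. Further $|-K|=\{F\}$, because every member is a multiple of $F$.

5.~Suppose that $S$ is ruled over a curve $B$ of positive genus. The divisor $F$ does not lie in a fiber, since it
would be proportional to that fiber and $K\cdot F$ would be negative. So $F$ has a nonrational component. Hence it is
a smooth elliptic curve, and $F\to B$ is an isogeny, say of degree $d$. Base change along $F\to B$ gives a connected
finite covering of $X$ with $d$ ends. This covering is Stein, so $d=1$.

A reducible fiber would have a component disjoint from the section $F$. Thus $S$ is a $\PP^1$-bundle, and $X$ is a
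torsor under a line bundle $\mathcal N$ on $B$, of degree zero because $F^2=0$. The torsor is nontrivial since $X$
has no compact curve. So $H^1(B,\mathcal N)\ne0$ and $\mathcal N$ is trivial. Therefore $X$ is the universal vector
extension of $B$.
\end{proof}

{\bf Comment.} Similar surfaces appear in Mohan Kumar's classification \cite{MK} of the surfaces with
$H^i(X,\Omega^j)=0$ for $i>0$. That is a condition on the algebraic structure, whereas the hypothesis of
Theorem~\ref{T:gen} is analytic. The theorem gives a necessary condition only. We do not decide here which of
Sakai's surfaces occur.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{Ba} B\u{a}descu L., Algebraic surfaces, Universitext, Springer, New York, 2001.

\bibitem{BHOS} Beimler J., Hu M., Olsen W., Shende V., Mirror symmetry for the Painlev\'e character varieties,
arXiv:2606.04965.

\bibitem{Bo} Boalch P., Symplectic manifolds and isomonodromic deformations, {\it Adv. Math.} {\bf 163} (2001),
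137--205.

\bibitem{Ch} Chekanov Yu.V., Lagrangian intersections, symplectic energy, and areas of holomorphic curves,
{\it Duke Math. J.} {\bf 95} (1998), 213--226.

\bibitem{EG} Eliashberg Y., Gromov M., Convex symplectic manifolds, {\it Proc. Sympos. Pure Math.} {\bf 52}, Part~2,
Amer. Math. Soc., 1991, 135--162.

\bibitem{Gr} Gromov M., Pseudo holomorphic curves in symplectic manifolds, {\it Invent. Math.} {\bf 82} (1985),
307--347.

\bibitem{GHK} Gross M., Hacking P., Keel S., Moduli of surfaces with an anti-canonical cycle, {\it Compos. Math.}
{\bf 151} (2015), 265--291.

\bibitem{GH} Guest M.A., Hertling C., Painlev\'e III: a case study in the geometry of meromorphic connections,
{\it Lecture Notes in Math.} {\bf 2198}, Springer, 2017.

\bibitem{HK} Hacking P., Keating A., Symplectomorphisms of mirrors to log Calabi--Yau surfaces, preprint, 2021.

\bibitem{Ha} Hartshorne R., Ample subvarieties of algebraic varieties, {\it Lecture Notes in Math.} {\bf 156},
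Springer, 1970.

\bibitem{IS} Inaba M., Saito M.-H., Moduli of unramified irregular singular parabolic connections on a smooth
projective curve, {\it Kyoto J. Math.} {\bf 53} (2013), 433--482.

\bibitem{La} Lazzarini L., Existence of a somewhere injective pseudo-holomorphic disc, {\it Geom. Funct. Anal.}
{\bf 10} (2000), 829--862.

\bibitem{Ma} Mandel T., Classification of rank 2 cluster varieties, {\it SIGMA} {\bf 15} (2019), 042.

\bibitem{MS} McDuff D., Salamon D., $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MK} Mohan Kumar N., Affine-like surfaces, {\it J. Algebraic Geom.} {\bf 2} (1993), 689--703.

\bibitem{Ne} Neumann W.D., A calculus for plumbing applied to the topology of complex surface singularities and
degenerating complex curves, {\it Trans. Amer. Math. Soc.} {\bf 268} (1981), 299--344.

\bibitem{Ok} Okamoto K., Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes
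de P.~Painlev\'e, {\it Japan. J. Math.} {\bf 5} (1979), 1--79.

\bibitem{Po} Polterovich L., The Maslov class of the Lagrange surfaces and Gromov's pseudo-holomorphic curves,
{\it Trans. Amer. Math. Soc.} {\bf 325} (1991), 241--248.

\bibitem{vdPS} van der Put M., Saito M.-H., Moduli spaces for linear differential equations and the Painlev\'e
equations, {\it Ann. Inst. Fourier} {\bf 59} (2009), 2611--2667.

\bibitem{vdPT} van der Put M., Top J., Geometric aspects of the Painlev\'e equations ${\rm PIII(D_6)}$ and
${\rm PIII(D_7)}$, {\it SIGMA} {\bf 10} (2014), 050.

\bibitem{Ra} Ramanujam C.P., A topological characterisation of the affine plane as an algebraic variety,
{\it Ann. of Math.} {\bf 94} (1971), 69--88.

\bibitem{STT} Saito M.-H., Takebe T., Terajima H., Deformation of Okamoto--Painlev\'e pairs and Painlev\'e
equations, {\it J. Algebraic Geom.} {\bf 11} (2002), 311--362.

\bibitem{Sa} Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlev\'e
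equations, {\it Comm. Math. Phys.} {\bf 220} (2001), 165--229.

\bibitem{Su} Suzuki M., Compactifications of $\C\times\C^*$ and $(\C^*)^2$, {\it T\^ohoku Math. J.} {\bf 31} (1979),
453--468.

\bibitem{Ue} Ueda T., Compactifications of $\C\times\C^*$ and $(\C^*)^2$, {\it T\^ohoku Math. J.} {\bf 31} (1979),
81--90.

\end{thebibliography}

\end{document}
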